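\documentclass[10pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,babel,amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lems}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
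\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}

\title{Superrigidity of smooth twisted group algebras\\ of free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a nonabelian free nilpotent group of finite rank, other than the Heisenberg group. We show that for every two-cocycle $\sigma$, the algebra $\cS(G,\sigma)$ of rapidly decreasing elements of $C^*(G,\sigma)$ determines $G$ and the class of $\sigma$ among all finitely generated torsion-free nilpotent groups and all their two-cocycles. Two such algebras over $G$ are Morita equivalent if and only if they are isomorphic, if and only if the cocycles lie in one $\GL(n,\Z)$-orbit. No simplicity or Diophantine condition is needed. These results follow from a Morita classification for all torsion-free nilpotent groups whose graded Lie algebra has invariant bivectors only in its top layer.
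\end{abstract}

\section*{Introduction}

A noncommutative $n$-torus is generated by $n$ unitaries whose commutators are scalars. If one requires instead that the commutators
\[
[U_{i_0},[U_{i_1},\dotsc,[U_{i_{m-1}},U_{i_m}]\dotsm]]
\]
be scalars, one obtains a twisted group $C^*$-algebra of the free nilpotent group $G(m,n)$ of class $m$ and rank $n$. Omland \cite{Om15} computed the two-cocycles of $G(n)=G(2,n)$ and described the action of $\GL(n,\Z)$ on them. He left open whether different orbits give different algebras, which Packer \cite{Packer} had shown for the Heisenberg group $G(2)$. One may ask, more ambitiously, whether such an algebra remembers the group as well.

Without a twist, the group is recovered from its $C^*$-algebra when it is two-step nilpotent, by Eckhardt and Raum \cite{ER}, or free nilpotent, by Omland \cite{Om20}. Their arguments use the center and the quotients of the algebra, whereas the twisted algebras are typically simple. The simple ones are classified by ordered $K$-theory \cite{EG,EM}, and this can lose information; see the affine Furstenberg transformations in \cite{Phillips}. For noncommutative tori, the remedy has been to pass to the smooth subalgebra. For almost all parameters, Cuntz, Elliott, Goodman, and Jorgensen \cite{CEGJ} classified smooth noncommutative tori up to isomorphism, and Elliott and Li \cite{EL} classified them up to Morita equivalence. Some smooth crossed products have been distinguished by cyclic cohomology \cite{Liu}, but we know of no earlier classification for nilpotent groups of higher class.

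Here we carry out this classification for a large family of nilpotent groups. For $G=G(m,n)$ with $m,n\geq 2$ and $(m,n)\neq(2,2)$, the result is that
\[
\cS(G,\sigma)\cong\cS(H,\tau)\quad\Longleftrightarrow\quad (G,[\sigma])\cong(H,[\tau])
\]
for \emph{every} finitely generated torsion-free nilpotent group $H$ and \emph{all} two-cocycles $\sigma$ and $\tau$. The isomorphism on the left need not preserve the involution or the topology. This is a counterpart, for amenable groups, of the superrigidity of twisted group von Neumann algebras found by Donvil and Vaes \cite{DV}. It answers the smooth form of Omland's question affirmatively, in every class. We do not decide when the $C^*$-completions are isomorphic.

Section~\ref{groups} introduces the condition (R) under which we work, and verifies it for the free nilpotent groups and for many others.

In Section~\ref{algebras} we construct a family of Morita equivalences from line bundles. We also prove a vanishing theorem for first cohomology, which confines all small divisors to the center of the group.

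The main result, Theorem~\ref{main}, is stated and proved in Section~\ref{superrigidity}. It says that under (R), the line bundles account for the whole Morita classification.

Finally, Section~\ref{free} draws the consequences for $G(m,n)$.

\section{The nilpotent groups satisfying condition (R)}\label{groups}

Throughout, $G$ and $H$ are finitely generated torsion-free nilpotent groups, and $|g|$ denotes word length. Let $G_k$ be the group of elements having a positive power in the $k$th term of the lower central series. Then $[G_j,G_k]\subseteq G_{j+k}$, the quotients $G_k/G_{k+1}$ are free abelian, and
\[
L=L(G)=\bigoplus_{k=1}^m L_k,\qquad L_k=(G_k/G_{k+1})\otimes\CC,
\]
is a graded Lie algebra generated by $L_1$. Here $m$ is the class of $G$. Elements of $L_k$ have \emph{weight} $k$, and $\bar g\in L_k$ is the image of $g\in G_k$.

We use the following standard facts (see \cite{DK,Hall}). The group $G$ has polynomial growth, and its subgroups are at most polynomially distorted. Word length and Mal'cev coordinates are polynomially bounded in terms of each other. An element with finitely many conjugates is central.

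We say that $G$, or $L$, satisfies \emph{condition} (R) if $m\geq2$ and
\[
\text{every $\ad L$-invariant element of $\textstyle\bigwedge^2L$ lies in $\textstyle\bigwedge^2L_m$.}\tag{R}
\]
It is enough to check this for homogeneous elements.

Let $V$ be a finite-dimensional graded $L$-module, and let $\rho\in V\otimes V$ be antisymmetric, invariant, and homogeneous of weight $s$. The \emph{support} $\fa$ of $\rho$ is the image of the contraction map $V^*\to V$. It is a graded submodule with $\rho\in\fa\otimes\fa$. The inverse of $\rho$ is an invariant symplectic form on $\fa$, and it pairs $\fa_j$ with $\fa_{s-j}$.

\begin{proposition}\label{criterion}
Suppose that $m\geq2$, that $\dim L>3$, and that the centralizer of every nonzero $x\in L_1$ is $\CC x+L_m$. Then \textup{(R)} holds.
\end{proposition}

\begin{proof}
Let $\fa$ be the support of a homogeneous invariant bivector, with symplectic form $\omega$. For $a,b,c\in\fa$, the expression $\omega([a,b],c)$ is antisymmetric in $a,b$ and, by invariance, symmetric in $b,c$. Hence it vanishes, and $\fa$ is an abelian ideal.

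Let $m\geq3$. A nonzero $x\in L_1$ does not commute with $[x,L_1]$, so $\fa_1=0$. For every such $x$, the kernel of $\ad x$ on $\fa$ is therefore $\fa_m$, and its image is $\fa_m^\perp$. Thus $\ad x\colon\fa/\fa_m\to\fa_m^\perp$ is invertible for all $x\neq0$. Since $\dim L_1\geq2$ and a complex pencil of nonempty square matrices has a singular member, $\fa=\fa_m$.

Let $m=2$ and suppose that $\fa_1\neq0$. Then $\fa_1=\CC x$, and $\fa_2\supseteq[x,L_1]$ has dimension at least $\dim L_1-1$. As $\omega$ pairs $\fa_1$ with $\fa_2$, we get $\dim L_1=2$ and $\dim L=3$, a contradiction.
\end{proof}

\begin{example}\label{examples}
The following groups satisfy (R).
\begin{enumerate}
\item[1.] The groups $G(m,n)$ with $m,n\geq2$ and $(m,n)\neq(2,2)$. Here $L$ is a truncated free Lie algebra, and commuting elements of a free Lie algebra are proportional \cite{Reutenauer}.
\item[2.] Generic two-step groups with $\dim L_1=n\geq3$ and $\dim L_2\geq 2n-3$. Indeed, the cone of decomposable elements of $\bigwedge^2\CC^n$ has dimension $2n-3$, so a generic space of relations of at least that codimension meets it trivially.
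\item[3.] Direct products of groups of the same class satisfying (R), and all torsion-free nilpotent groups commensurable with a group satisfying (R).
\end{enumerate}
\end{example}

\begin{lemma}\label{two}
Assume \textup{(R)}. If $k<m$ and $0\neq a\in L_k$, then $\dim[L,a]\geq2$. In particular, the center of $L$ is $L_m$ and $Z(G)=G_m$.
\end{lemma}

\begin{proof}
If $a$ is central, then $a\wedge z$ contradicts (R) for $0\neq z\in L_m$. Suppose that $\dim[L,a]=1$. Then $[L,a]=[L_1,a]$, so the centralizer $\mathfrak c$ of $a$ contains $[L,L]$ and is a graded ideal of codimension one. Pick $x\in L_1\setminus\mathfrak c$. The center of $\mathfrak c$ is an ideal containing $a$, so it contains a homogeneous $a'$ with $[x,a']\neq0$ and $[x,[x,a']]=0$. Now $a'\wedge[x,a']$ contradicts (R).
\end{proof}

\begin{lemma}\label{invariants}
Assume \textup{(R)}, and let $U$ be the enveloping algebra of $L$ modulo the elements of weight greater than $m$. Let $1\leq k<m$, and let $Y\subseteq U$ be a graded subspace with $Y_j=0$ for $j<k$ and $Y_k\subseteq L_k$. Then every antisymmetric $\ad L$-invariant $\rho\in Y\otimes Y$ of weight $s\leq m+k$ is zero.
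\end{lemma}

\begin{proof}
We first show that $U$ has no nonzero invariants of weight $j$ with $0<j<m$. By symmetrization, we may consider such an invariant $p$ in the symmetric algebra of $L$. Let $i<m$ be maximal such that $p$ involves $L_i$. For $x\in L_1$, the part of $(\ad x)p$ involving $L_{i+1}$ is $\sum_y(\partial p/\partial y)[x,y]$, where $y$ runs through a basis of $L_i$. This sum vanishes. Evaluating the partial derivatives at a suitable point gives a nonzero central element of $L_i$, contradicting Lemma~\ref{two}.

Let $\fa\subseteq Y$ be the support of $\rho$. Its invariant subspace is $\fa_m$, so $[L,\fa]=\fa_m^\perp=\bigoplus_{j\neq s-m}\fa_j$. Hence $\fa$ is generated as a module by $\fa_{s-m}$, which is contained in $L_k$. Thus $\fa\subseteq L$, and (R) gives $\fa\subseteq L_m$. It follows that $\fa_{s-m}=0$, and so $\fa=0$.
\end{proof}

\section{The smooth twisted group algebras $\cS(G,\sigma)$}\label{algebras}

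Two-cocycles are normalized and $\T$-valued, and $\sigma\sim\tau$ means that they differ by a coboundary. The algebra $\cS(G,\sigma)\subseteq C^*(G,\sigma)$ consists of the sums $b=\sum_gb(g)u_g$, where $u_gu_h=\sigma(g,h)u_{gh}$, such that
\[
\|b\|_s=\sum_{g\in G}|b(g)|(1+|g|)^s<\infty\quad\text{for all }s\geq0.
\]
These norms are submultiplicative and make $\cS(G,\sigma)$ a Fr\'echet algebra. For $G=\Z^n$ it is the usual smooth noncommutative torus. Since $\|b^j\|_s\leq j^{s+1}\|b\|_s\|b\|_0^{j-1}$, the Neumann series of $b$ converges whenever $\|b\|_0<1$. The same holds for matrices, where we add the norms of the entries.

Put $B=\cS(G,\sigma)$ and $A=\cS(H,\tau)$. These complex algebras are \emph{Morita equivalent} if $B\cong qM_d(A)q$ for an idempotent $q$ that is \emph{full}, meaning that its entries generate $A$ as an ideal. Let $\tr(x)=\sum_ix_{ii}(e)$ be the canonical trace on $M_d(A)$. The next lemma is a variant of \cite[Theorem~2.3]{EL}.

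\begin{lemma}\label{continuity}
Every algebra isomorphism $\iota\colon B\to qM_d(A)q$ is a homeomorphism, and $|\tr\iota(b)|\leq d\|b\|_0$ for $b\in B$.
\end{lemma}

\begin{proof}
A tracial state on a $C^*$-algebra is bounded by the spectral radius, and the spectral radius of $\iota(b)$ is at most $\|b\|_0$. This gives the inequality. If $b_j\to0$ and $\iota(b_j)\to a$, then $\tr(ax)=\lim\tr\iota(b_j\,\iota^{-1}(qxq))=0$ for every $x\in M_d(A)$, so $a=0$. Now apply the closed graph and open mapping theorems.
\end{proof}

We call $\sigma$ \emph{admissible} if $\sigma(g,z)=\sigma(z,g)$ for all $g\in G_2$ and $z\in Z(G)$. The quotient of these two numbers is a bicharacter on $G\times Z(G)$. Hence \emph{every} two-cocycle is admissible if $G/[G,G]$ is torsion-free. On any $G$, the exponential of a real two-cocycle is admissible.

For the rest of this section, $G$ satisfies (R), $\sigma$ is admissible, and $Z=Z(G)=G_m$. Write $B=C\oplus N$, where the elements of $C$ are supported on $Z$ and those of $N$ vanish on $Z$. The group $G$ acts on both summands by $g\cdot b=u_gbu_g^{-1}$.

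The algebra $C$ is commutative. We identify it with the smooth functions on the torus $\widehat Z=\Hom(Z,\R)/\Hom(Z,\Z)$, so that $u_z$ is a multiple of $y\mapsto e^{2\pi iy(z)}$. Every invertible element of $C$ has the form $u_ze^{2\pi i\psi}$ with $\psi\in C$ and a unique $z\in Z$. A \emph{lift} for $\sigma$ is a homomorphism $\theta\colon G\to\Hom(Z,\R)$ with
\[
\sigma(g,z)\overline{\sigma(z,g)}=e^{2\pi i\theta(g)(z)}.
\]
Lifts exist because $G/G_2$ is free abelian, and $g$ acts on $C$ as translation by $\theta(g)$. We view $\beta\in\bigwedge^2Z$ as an alternating form on $\Hom(Z,\R)$ that is integral on $\Hom(Z,\Z)$, and define the two-cocycle
\begin{equation}\label{move}
\sigma_{\theta,\beta}(g,h)=\sigma(g,h)\,e^{\pi i\beta(\theta(g),\theta(h))}.
\end{equation}

\begin{proposition}\label{magnetic}
Let $\theta$ be a lift and $q\in M_d(C)$ an idempotent of rank one. There are $\beta\in\bigwedge^2Z$ and invertible elements $w_g\in qM_d(B)q$, supported on $gZ$, such that
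\[
w_gw_h=\sigma_{\theta,\beta}(g,h)w_{gh}\quad\text{and}\quad w_z=u_zq\quad(z\in Z).
\]
They induce an isomorphism $\cS(G,\sigma_{\theta,\beta})\cong qM_d(B)q$. The idempotent $q$ is full, and every $\beta$ arises from some $q$.
\end{proposition}

\begin{proof}
We use the classical magnetic translations. Smooth line bundles on $\widehat Z$ are classified by elements $\beta\in\bigwedge^2Z$. The sections of the bundle belonging to $\beta$ are the smooth functions on $\Hom(Z,\R)$ with
\[
\xi(y+\nu)=\varepsilon(\nu)e^{\pi i\beta(y,\nu)}\xi(y)\qquad(\nu\in\Hom(Z,\Z)),
\]
for suitable signs $\varepsilon(\nu)$. Identify this module with $qC^d$. It is preserved by the operators $(M_t\xi)(y)=e^{\pi i\beta(y,t)}\xi(y+t)$, and $M_sM_t=e^{\pi i\beta(s,t)}M_{s+t}$. On $qC^d$, the operator $M_t$ is translation by $t$ followed by multiplication by a unique matrix $x_t\in qM_d(C)\,q(\,\cdot+t)$. The elements $w_g=x_{\theta(g)}u_g$ satisfy the stated relations.

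The displayed formulas show that all derivatives of $x_t$ grow polynomially in $t$. So each norm of $w_g^{\pm1}$ grows polynomially in $|g|$, and we obtain a continuous injective homomorphism $\cS(G,\sigma_{\theta,\beta})\to qM_d(B)q$. Let $a\in qM_d(B)q$, and let $g$ run through shortest representatives of the cosets of $Z$. Then $a|_{gZ}=\psi_gw_g$, where $\psi_g\in C$ is the matrix trace of $a|_{gZ}\,w_g^{-1}$. Each norm of $\psi_g$ decreases faster than any power of $|g|$, which proves surjectivity. Finally, $q$ is full since its matrix trace is $1$.
\end{proof}

The proof of the next result sums a cocycle along orbits and uses a second direction to compare the two ends. This idea comes from higher rank rigidity in dynamics \cite{KS}.

\begin{proposition}\label{vanishing}
Suppose that $\delta\colon G\to N$ satisfies $\delta_{gh}=\delta_g+g\cdot\delta_h$. Then there is $b\in N$ with $\delta_g=g\cdot b-b$ for all $g$. Moreover, $b$ vanishes on every conjugacy class on which all the $\delta_g$ vanish.
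\end{proposition}

\begin{proof}
The action extends to arbitrary functions on $G$, and $|(g\cdot b)(x)|=|b(g^{-1}xg)|$. Let $O\subseteq G_k\setminus G_{k+1}$ be a conjugacy class with $k<m$, and let $a\in L_k$ be the common image of its elements. For $x\in O$, let $\pi(x)$ be the integer vector of Mal'cev coordinates of $x$ belonging to $G_{k+1}/G_{k+2}$. Then
\begin{equation}\label{coordinate}
\pi(yxy^{-1})=\pi(x)+[\bar y,a]\qquad(y\in G,\ \bar y\in L_1).
\end{equation}
In particular, conjugation by $G_2$ preserves $\pi$. Choose $g$ in a fixed finite generating set with $[\bar g,a]\neq0$. The points $x_t=g^{-t}xg^t$, $t\in\Z$, are distinct, so the sums
\[
b^+=-\sum_{t\geq0}g^t\cdot\delta_g,\qquad b^-=\sum_{t<0}g^t\cdot\delta_g
\]
converge pointwise on $O$. Note that $b^\pm=-\lim_{t\to\pm\infty}\delta_{g^t}$.

Fix $y\in G$ and set $y_t=g^{-t}yg^t$. The cocycle identity gives
\[
\delta_y+y\cdot\delta_{g^t}=\delta_{g^t}+g^t\cdot\delta_{y_t}.
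\]
The element $y_ty^{-1}$ is a word of polynomial length in generators of $G_2$. Hence $\delta_{y_t}$ is a sum of polynomially many terms $w\cdot\delta_s$, with $w\in G_2$ and $s$ in a fixed finite set. By \eqref{coordinate}, all $G_2$-conjugates of $x_t$ have length at least a fixed positive power of $|t|$ when $|t|$ is large. Therefore $\delta_{y_t}(x_t)\to0$, and $\delta_y=y\cdot b^\pm-b^\pm$ on $O$.

It follows that $|b^+-b^-|$ is constant on $O$. By Lemma~\ref{two}, there are $j$ and $y\in G_j$ such that $[\bar y,a]\notin\CC[\bar g,a]$, where $\bar y\in L_j$. The points $g^ty^ixy^{-i}g^{-t}$, $(t,i)\in\Z^2$, are distinct. For $j=1$ this is immediate from \eqref{coordinate}. For $j>1$, the value of $\pi$ determines $t$, and no nontrivial power of $y$ commutes with $x$. Thus
\[
\sum_{i\in\Z}|b^+-b^-|(y^ixy^{-i})\leq\|\delta_g\|_0,
\]
so $b^+=b^-$. Define $b$ on $O$ to be this common value.

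It remains to prove rapid decrease. For each $x$, the inequality $\|\pi(x_t)\|\geq|t|$ holds in the Euclidean norm on at least one of the two half-lines. On that half-line,
\[
|x|\leq|x_t|+2|t|\leq K(1+|x_t|)^K,
\]
with $K$ depending only on $G$. The corresponding formula for $b(x)$ bounds it by the sum of $|\delta_g|$ over all elements whose length satisfies this inequality. This tends to zero faster than any power of $|x|$, uniformly in $O$. By polynomial growth, $b\in N$.
\end{proof}

The analogous statement for $C$ is obstructed by small divisors. The next lemma will let us bypass them.

\begin{lemma}\label{implementing}
Let $b\in B$ be invertible, and suppose that for each $g\in G$ there is $f_g\in C$ with $g\cdot b=e^{2\pi if_g}b$. Then $b\in C$.
\end{lemma}

\begin{proof}
For a coset $yZ$, put $p_{yZ}=(b^{-1})|_{y^{-1}Z}\,b|_{yZ}\in C$. These elements are summable in $\|\cdot\|_0$, their sum is $1$, and $g\cdot p_{yZ}=p_{gyg^{-1}Z}$. So $p_{yZ}=0$ unless $yZ$ is central in $G/Z$.

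For a central coset, write $b|_{yZ}=\psi_yu_y$ with $\psi_y\in C$. Up to a nonzero scalar,
\[
(g\cdot\psi_y)\,u_{[g,y]}=e^{2\pi if_g}\psi_y.
\]
The open sets $\{\psi_y\neq0\}$ are therefore invariant under the closure $\mathcal K$ of $\theta(G)$ in $\widehat Z$. They cover $\widehat Z$, since the $p_{yZ}$ sum to $1$.

Take logarithmic derivatives on $\{\psi_y\neq0\}$ and average over $\mathcal K$. This shows that on this set, the $\mathcal K$-average of $df_g$ is the constant one-form defined by $[g,y]\in Z$. The average is thus locally constant on $\widehat Z$. It is also exact, so it is zero. Consequently $\psi_y\neq0$ only for $y\in Z$, and $b|_Z$ is invertible. Now $(b|_Z)^{-1}b$ is $G$-invariant, so it is supported on $Z$.
\end{proof}

\section{Superrigidity of the algebras $\cS(G,\sigma)$}\label{superrigidity}

\begin{theorem}\label{main}
Let $G$ satisfy \textup{(R)}, and let $\sigma$ be an admissible two-cocycle of $G$. Let $H$ be any finitely generated torsion-free nilpotent group, and let $\tau$ be any two-cocycle of $H$.
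\begin{enumerate}
\item[(i)] If $\tau$ is admissible, then $\cS(G,\sigma)$ and $\cS(H,\tau)$ are Morita equivalent if and only if there are a group isomorphism $\varphi\colon G\to H$, a lift $\theta$ for $\sigma$, and $\beta\in\bigwedge^2Z(G)$ such that
\[
\varphi^*\tau\sim\sigma_{\theta,\beta}.
\]
\item[(ii)] If $\cS(G,\sigma)\cong\cS(H,\tau)$ as complex algebras, then $\tau$ is admissible. In particular, such $\varphi$, $\theta$, and $\beta$ exist.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{main-proof}.

\begin{example}
The term $\beta$ cannot be omitted in (i). Let $t\in\R$ be transcendental. In the notation of \cite[Section~2]{Om15}, take the two-cocycle of $G(3)$ with $\lambda_{1,12}=e^{2\pi it}$ and all other parameters equal to $1$. Let $\sigma$ be the product of two copies of it on $G(3)\times G(3)$, let $\theta$ be the evident lift, and let $\beta$ be the wedge of the two copies of $v_{12}$. On the commuting pair formed by the two copies of the first generator, $\sigma_{\theta,\beta}$ has commutator $e^{2\pi it^2}$. All values of $\sigma$ are powers of $e^{2\pi it}$, so no automorphism carries $[\sigma]$ to $[\sigma_{\theta,\beta}]$.
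\end{example}

\begin{remark}
The proof transports the comultiplication of $H$ to the algebra of $G$, as Ioana, Popa, and Vaes \cite{IPV} do for von Neumann algebras. We let it take values in a finite-dimensional quotient of $\CC H$. Its first order part consists of derivations like those compared in \cite{CEGJ,EL}. The difficulty is that the connections it defines on the equivalence bimodule may have curvature and holonomy. We show that both are controlled by an invariant bivector, which is where (R) is used. Invariant bivectors play a related role in the work of Etingof and Gelaki \cite{EtG} on Hopf two-cocycles.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}\label{main-proof}

We keep the notation $B=C\oplus N$ and $Z$ from Section~\ref{algebras}, and denote the canonical unitaries of $A=\cS(H,\tau)$ by $v_h$. Let $A_k\subseteq A$ and $B_k\subseteq B$ be the closed subalgebras supported on $H_k$ and $G_k$.

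A \emph{model of level $k$} consists of an idempotent $q\in M_d(A_k)$ that is full over $A$, an identification $B=qM_d(A)q$, and an isomorphism $G/G_k\cong H/H_k$, such that
\[
u_g\in v_hM_d(A_k)\quad\text{whenever $g$ and $h$ correspond.}
\]
By Lemma~\ref{continuity}, we then have $B_k=qM_d(A_k)q$. A model of level $1$ is just a Morita equivalence. We fix a model of level $k<m$ and, through a series of lemmas, construct one of level $k+1$.

Let $M$ be the larger of the classes of $G$ and $H$. Let $\cU$ be the quotient of $\CC H$ by the $(M+1)$st power of its augmentation ideal, and let $\fm\subseteq\cU$ be the image of that ideal. By theorems of Jennings and Quillen \cite{Jennings,Quillen}, the map $\bar h\mapsto h-1$ identifies $\gr\cU=\bigoplus\fm^j/\fm^{j+1}$ with the enveloping algebra of $L(H)$ truncated above weight $M$. Moreover, $H\cap(1+\fm^j)=H_j$ for $j\leq M+1$. Let $J$ be the ideal of $\cU$ generated by the elements $h-1$ with $h\in H_k$. Then $J\subseteq\fm^k$, and its image in $\fm^k/\fm^{k+1}$ is $L_k(H)$.

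Norms in $\cU$ grow polynomially on $H$, so there is a continuous homomorphism
\[
\Delta\colon A\to A\otimes\cU,\qquad\Delta(v_h)=v_h\otimes h.
\]
We apply it entrywise to matrices. A \emph{frame} is an element $F\in q+M_d(A_k)\otimes J$ with $F=\Delta(q)Fq$; an example is $\Delta(q)q$. As $J$ is nilpotent, a frame has a partial inverse with $F^{-1}F=q$ and $FF^{-1}=\Delta(q)$. It gives a continuous unital homomorphism
\[
\Phi\colon B\to B\otimes\cU,\qquad\Phi(b)=F^{-1}\Delta(b)F.
\]
Write $\Phi(u_g)=c_gu_g$. Then $c_g\in B_k\otimes\cU$,
\begin{equation}\label{cocycle}
c_{gg'}=c_g\,(g\cdot c_{g'}),\quad\text{and}\quad c_g\equiv h\bmod J\ \text{ if $g$ and $h$ correspond.}
\end{equation}
For $x\in1+B_k\otimes J$, replacing $F$ by $Fx$ replaces $c_g$ by $x^{-1}c_g(g\cdot x)$.

\begin{lems}\label{normal}
There is a frame for which $c_g\in C\otimes\cU$ for all $g$.
\end{lems}

\begin{proof}
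Put $J_0=J$ and $J_{i+1}=\fm J_i+J_i\fm$. Suppose that the $N$-component of every $c_g$ lies in $N\otimes J_i$, as it does for $i=0$. Modulo $J_{i+1}$, these components form an additive cocycle. By Proposition~\ref{vanishing}, they are congruent to $g\cdot b-b$ for some $b\in(N\cap B_k)\otimes J_i$. Replacing $F$ by $F(1-b)$ moves them into $N\otimes J_{i+1}$. Eventually $J_i=0$.
\end{proof}

From now on we use only such frames. An element of $C\otimes\cU$ is \emph{constant} if it belongs to $1\otimes\cU$. Let $P\colon B\to C$ be restriction to the set of $z\in Z$ for which $u_z$ is central in $B$. Then $P(g\cdot b)=Pb$, and $P$ fixes every $G$-invariant element.

\begin{lems}\label{leading}
We have $c_g\equiv1\bmod\fm^2$ for $g\in G_2$. If all $c_g$ are constant modulo $\fm^2$, then there is a graded Lie homomorphism $\ell\colon L(G)\to L(H)$ such that
\[
c_g\equiv1+\ell(\bar g)\bmod\fm^{j+1}\qquad(g\in G_j).
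\]
\end{lems}

\begin{proof}
We begin with an observation. Suppose that $c\equiv1\bmod\fm^i$ on $G_j$, where $j\geq2$. Since $G_j$ acts trivially on $C$, it follows from \eqref{cocycle} that $c-1$ defines a $G$-equivariant homomorphism $G_j\to C\otimes(\fm^i/\fm^{i+1})$. Each element of $G$ acts unipotently on its image, but diagonally in the Fourier basis of $C$. Hence the homomorphism has $G$-invariant values, and it vanishes on $G_{j+1}$.

Take $i=1$ and $j=2$. Modulo $\fm^2$, the map $g\mapsto P(c_g-1)$ is a homomorphism from $G$ to a vector space, so it vanishes on $G_2$. This proves the first assertion.

The second is proved by induction on $j$, the case $j=1$ being the hypothesis. If the congruence holds on $G_j$, the observation applies to $G_{j+1}$ with $i=j+1$. For $x\in G$ and $g\in G_j$, the relation $xg=[x,g]gx$ and \eqref{cocycle} give
\[
c_{[x,g]}-1\equiv[\ell(\bar x),\ell(\bar g)]+(c_x-g\cdot c_x)+(x\cdot c_g-c_g)\bmod\fm^{j+2}.
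\]
Applying $P$ fixes the left side and removes the last two terms. Since these commutators generate a subgroup of finite index in $G_{j+1}/G_{j+2}$, the congruence holds on $G_{j+1}$. We also get $\ell[\bar x,\bar g]=[\ell\bar x,\ell\bar g]$. As $L_1$ generates $L(G)$, the map $\ell$ is a Lie homomorphism.
\end{proof}

For $k\geq2$, the hypothesis of Lemma~\ref{leading} holds by \eqref{cocycle}. Thus, for every $k<m$,
\begin{equation}\label{central}
c_z\equiv1\bmod\fm^{k+1}\qquad(z\in Z).
\end{equation}

Next, let $E=A_k^dq$ be the module of row vectors, and let $R_b$ denote right multiplication by $b$. Define $\cF\colon E\to E\otimes\cU$ by $\cF\xi=\Delta(\xi)F$. We extend each $\lambda\in L_k(H)^*$ to a functional on $\cU$ that vanishes on $1$ and on $\fm^{k+1}$, and put
\[
\nabla_\lambda=(\id\otimes\lambda)\cF\colon E\to E.
\]
For $a\in A_k$ we have $\nabla_\lambda(a\xi)=D_\lambda(a)\xi+a\nabla_\lambda\xi$, where $D_\lambda(v_h)=\lambda(\bar h)v_h$.

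If $g$ and $h$ correspond, then $S_{g,h}\xi=v_h^{-1}\xi u_g$ is an invertible operator on $E$. Define $f_{g,h}\in C\otimes L_k(H)$ by $h^{-1}c_g\equiv1+f_{g,h}\bmod\fm^{k+1}$. Expanding $\cF(S_{g,h}\xi)=\Delta(v_h)^{-1}\cF(\xi)c_gu_g$ modulo $\fm^{k+1}$ gives
\begin{equation}\label{shift}
\nabla_\lambda S_{g,h}=S_{g,h}\big(\nabla_\lambda+R_{\lambda(f_{g,h})}\big).
\end{equation}
By \eqref{central}, $\nabla_\lambda$ commutes with $R_\psi$ for all $\psi\in C$.

For real $\lambda$, the operator $2\pi i\nabla_\lambda$ generates a smooth one-parameter group $T^\lambda_t$ on $E$. To see this, extend $\nabla_\lambda$ to $A_k^d$ by letting it act as $\xi\mapsto D_\lambda(\xi)(1-q)$ on $A_k^d(1-q)$. The extension has the form $\xi\mapsto D_\lambda\xi+\xi X$ with $X\in M_d(A_k)$. The automorphisms $\alpha_t=e^{2\pi itD_\lambda}$ are isometric in every norm, so Picard iteration solves
\[
y_t'=2\pi i\,\alpha_t(X)y_t,\qquad y_0=1,
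\]
in $M_d(A_k)$. We take $T^\lambda_t\xi=\alpha_t(\xi)y_t$. A continuous operator that intertwines the generators of two such groups intertwines the groups, as one sees by differentiating. In particular, $T_t^\lambda$ commutes with $R_q$ and preserves $E$.

Fix a basis $\Lambda$ of $\Hom(H_k/H_{k+1},\Z)$.

\begin{lems}\label{periodic}
The frame can be chosen so that every $f_{g,h}$ is constant and real, and $T_1^\lambda=R_{u_{z_\lambda}}$ with $z_\lambda\in Z$ for each $\lambda\in\Lambda$.
\end{lems}

\begin{proof}
Let $\lambda\in\Lambda$. Then $\alpha_1=\id$, so $T^\lambda_1$ is left $A_k$-linear and equals $R_b$ for an invertible $b\in B_k$. Exponentiating \eqref{shift} gives
\[
g\cdot b=e^{2\pi i\lambda(f_{g,h})}b.
\]
By Lemma~\ref{implementing}, $b=u_{z_\lambda}e^{2\pi i\psi_\lambda}$ with $\psi_\lambda\in C$. Since $\widehat Z$ is connected, the function $\lambda(f_{g,h})+\psi_\lambda-g\cdot\psi_\lambda$ is a real constant.

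Choose $h_\lambda\in H_k$ representing the basis dual to $\Lambda$, and multiply $F$ on the right by $1-\sum_\lambda\psi_\lambda\otimes(h_\lambda-1)$. This changes $\lambda(f_{g,h})$ to the constant just found, and changes $\nabla_\lambda$ to $\nabla_\lambda-R_{\psi_\lambda}$.
\end{proof}

We fix such a frame. All $c_g$ are now constant modulo $\fm^{k+1}$, so $\ell$ is defined also for $k=1$, and it is defined over $\R$.

Let $\Delta^j(v_h)=v_h\otimes h^{\otimes j}$, and define recursively
\[
F_{j+1}=(\Delta\otimes\id)(F_j)(F\otimes1),\qquad\Phi^{j+1}=(\Phi\otimes\id)\Phi^j,
\]
starting from $F_1=F$ and $\Phi^1=\Phi$. Then
\begin{equation}\label{iterate}
\Delta^j(b)=F_j\Phi^j(b)F_j^{-1}\qquad(b\in B).
\end{equation}

\begin{lems}\label{graded}
The map $\ell$ is an isomorphism. In particular, $M=m$, the group $H$ satisfies \textup{(R)}, and $Z(H)=H_m$.
\end{lems}

\begin{proof}
It suffices to treat $k=1$. For $k\geq2$, the map $\ell$ is onto in weight one, hence onto, and the case $k=1$ shows that the dimensions agree.

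Suppose that $\lambda\in L_1(H)^*$ annihilates the image of $\ell$. By \eqref{shift} with $h=e$, the operator $\nabla_\lambda$ is right $B$-linear. As $q$ is full, it is left multiplication by some $a\in A$, and $D_\lambda=[a,\cdot\,]$. Hence $\lambda(\bar h)=\tr(v_h^{-1}[a,v_h])=0$ for all $h$. So $\ell$ is onto, $M=m$, and
\begin{equation}\label{Phi-center}
\Phi(u_z)=u_z\otimes(1+\ell(\bar z))\qquad(z\in Z).
\end{equation}

Suppose that $\ker\ell\neq0$. This ideal is defined over $\R$, so it contains a real line in the center $L_m$. Thus $\ell$ is bounded on an infinite set $\Omega\subseteq Z$.

For $a,a'\in M_d(A)$, the coefficient of $v_h$ in an entry of $au_za'$ is $\tr(u_z\,qa'xaq)$, where $x$ is a matrix unit times $v_h^{-1}$. By Lemma~\ref{continuity}, its modulus is at most $d$ times the norm $\|qa'xaq\|_0$ computed in $B$. This is at most $K(1+|h|)^s$, where $K$ depends only on $a,a'$, and $s$ depends only on the model. Combining this with \eqref{iterate} and \eqref{Phi-center}, we obtain for every $j$
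\[
\|u_z(h)\|\,\|h\|_{\cU}^{\,j}\leq K_j(1+|h|)^s\qquad(z\in\Omega,\ h\in H),
\]
where $u_z(h)\in M_d(\CC)$ is the coefficient of $v_h$ in $u_z$. The Mal'cev Lie algebra of $H$ embeds in $\cU$, so $|h|$ is polynomially bounded in $\|h\|_\cU$. It follows that $\{u_z:z\in\Omega\}$ is bounded in the Fr\'echet space $M_d(A)$, and therefore in $B$. This is impossible, because $\|u_z\|_1=1+|z|$ in $B$.
\end{proof}

The next lemma is the central step. It uses the cocommutativity of $\Delta$.

\begin{lems}\label{flat}
The operators $\nabla_\lambda$ commute, and $T_1^\lambda=\id$ for every $\lambda\in\Lambda$.
\end{lems}

\begin{proof}
Denote the flip of $\cU\otimes\cU$ by a tilde. Since $\Delta^2$ is invariant under the flip, the element $r=F_2^{-1}\widetilde F_2$ belongs to $B\otimes\cU\otimes\cU$, and
\begin{equation}\label{r}
\tilde r=r^{-1},\qquad\Phi^2(b)\,r=r\,\widetilde{\Phi^2(b)}.
\end{equation}
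Modulo $J$ in either tensor factor, both $F_2$ and $\widetilde F_2$ reduce to $F$ in the other factor. Hence $r=1+r'$ with $r'\in B\otimes J\otimes J$.

Put $W_s=\sum_i\fm^i\otimes\fm^{s-i}$. By \eqref{Phi-center}, we have $\Phi=\id+\partial$ on $C$, where $\partial u_z=u_z\otimes\ell(\bar z)$. Since $\fm^{m+1}=0$, it follows that
\[
\Phi^2(u_g)=(\kappa_g+\epsilon_g)u_g,\qquad\epsilon_g=(\partial\otimes\id)(c_g),
\]
where $\kappa_g=\tilde\kappa_g$ is the product of the copies of $c_g$ in the two factors. As $c_g$ is constant modulo $\fm^{k+1}$, we have $\epsilon_g\in C\otimes W_{m+k+1}$. Moreover, the coefficient of $u_e$ in $\epsilon_g$ is zero. Equation \eqref{r} becomes
\begin{equation}\label{r-equation}
(\kappa_g+\epsilon_g)(g\cdot r)=r(\kappa_g+\tilde\epsilon_g).
\end{equation}

Suppose that $r'\in B\otimes W_s$ with $2k\leq s\leq m+k$, and let $\rho$ be its class modulo $W_{s+1}$. Then $\rho$ is antisymmetric and has coefficients in $\gr J\otimes\gr J$. Reducing \eqref{r-equation} modulo $W_{s+1}$ shows that $g\cdot\rho=\rho$, so $P\rho=\rho$. With $x=\ell(\bar g)\in L_1(H)$, reduction modulo $W_{s+2}$ gives
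\[
g\cdot r'-r'+[x\otimes1+1\otimes x,\,r']\equiv\tilde\epsilon_g-\epsilon_g.
\]
Applying $P$, we get
\[
[x\otimes1+1\otimes x,\,\rho]\equiv P(\tilde\epsilon_g-\epsilon_g)\bmod W_{s+2}.
\]
If $s<m+k$, the right side vanishes. Every Fourier coefficient of $\rho$ is then $L(H)$-invariant, and so is zero by Lemma~\ref{invariants}. By induction we reach $s=m+k$. In that weight, the same argument shows that the coefficient of $u_e$ in $\rho$ is zero.

Let $\rho_\lambda\in C\otimes\fm^m$ be obtained from $r'$ by applying $\lambda$ to the first copy of $\cU$. Its coefficient at $u_e$ vanishes. Now $(\cF\otimes\id)\cF\xi=\Delta^2(\xi)F_2$, and flipping this element amounts to multiplying it by $r$ on the right. Applying $\lambda$ to the first copy of $\cU$ yields
\begin{equation}\label{commutator}
\cF\nabla_\lambda\xi=\nabla_\lambda\cF\xi+\xi\rho_\lambda\qquad(\xi\in E).
\end{equation}
Every $\mu\in L_k(H)^*$ vanishes on $\fm^m$, so $\nabla_\mu\nabla_\lambda=\nabla_\lambda\nabla_\mu$.

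Finally, let $\lambda\in\Lambda$. By \eqref{commutator}, the derivative of $T^\lambda_{-t}\cF T^\lambda_t\xi$ is $2\pi i\,\xi\rho_\lambda$. Integrating from $0$ to $1$ and using \eqref{Phi-center}, we find
\[
2\pi i\,\xi\rho_\lambda=\cF(\xi u_{z_\lambda})u_{z_\lambda}^{-1}-\cF\xi=\xi\otimes\ell(\bar z_\lambda).
\]
So $\rho_\lambda$ is constant, and hence zero. By Lemma~\ref{graded}, $z_\lambda=e$.
\end{proof}

\begin{lems}\label{step}
There is a model of level $k+1$ whose idempotent is equivalent to $q$.
\end{lems}

\begin{proof}
By Lemma~\ref{flat}, the groups $T^\lambda$ define a smooth action on $E$ of the torus dual to $H_k/H_{k+1}$. It is compatible with the dual action on $A_k$, whose fixed point algebra is $A_{k+1}$.

By \eqref{shift}, the operator $S_{g,h}$ shifts the characters of this action by $f_{g,h}$. So $f_{g,h}\in H_k/H_{k+1}$, and for each $g$ we may choose $h$, uniquely modulo $H_{k+1}$, such that $c_g\equiv h\bmod\fm^{k+1}$. For this choice, $S_{g,h}$ commutes with the torus action. The map $g\mapsto hH_{k+1}$ is a homomorphism. It lifts the given isomorphism and agrees with $\ell$ on $G_k/G_{k+1}$. Hence it identifies $G/G_{k+1}$ with $H^0/H_{k+1}$ for a subgroup $H^0$ of finite index in $H$.

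Finite sums of eigenvectors of the torus are dense in $E$, and vectors close enough to the rows of $q$ still generate $E$ over $A_k$. Multiplying eigenvectors by suitable $v_h$, we see that $E$ is generated by finitely many fixed vectors. They give an equivariant surjection $A_k^{d'}\to E$, which has an equivariant splitting by averaging. Thus $E$ is equivariantly isomorphic to $A_k^{d'}q'$ for an idempotent $q'\in M_{d'}(A_{k+1})$ equivalent to $q$. We transport $B$ along this equivalence and write $q,d$ for $q',d'$. The rows of $q$ are now fixed vectors. Applying $S_{g,h}$ to them shows that $u_g\in v_hM_d(A_{k+1})$.

It remains to show that $H^0=H$. Let $I$ be the ideal of $A_{k+1}$ generated by the entries of $q$, and put $I_h=v_hIv_h^{-1}$. From $q=u_gqu_g^{-1}$ we get $I_h=I$ for $h\in H^0$. All elements of $B$ are supported on $H^0$. So for $h\notin H^0$ we have $qM_d(A_{k+1})v_hq=0$, that is, $II_h=0$. The ideals $I_h$, indexed by $H/H^0$, therefore annihilate one another.

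Use fullness to write $1$ in terms of the entries of $q$, and restrict this identity to $H_{k+1}$. We see that $1$ lies in the closure of $\sum I_h$, and hence in $\sum I_h$ itself. It follows that $I$ has a unit $p\neq0$, which commutes with $v_h$ for all $h\in H^0$. Then $p$ is supported on the group of those $z\in Z(H)$ for which $v_z$ commutes with all these $v_h$. Since $Z(H)=H_m\subseteq H^0$, the algebra supported on this group is commutative, so it consists of the smooth functions on a torus. Thus $p=1$ and $H^0=H$.
\end{proof}

We can now complete the proof of Theorem~\ref{main}. The ``if'' part of (i) is Proposition~\ref{magnetic}. Conversely, a Morita equivalence leads by Lemma~\ref{step} to a model of level $m$. Put $C'=A_m=\cS(Z(H),\tau)$, so that $C=qM_d(C')q$.

We claim that $C'$ is commutative in both (i) and (ii). This is clear if $\tau$ is admissible. In (ii) we start from the idempotent $1$, so $\tr q=1$. A subgroup of finite index in $Z(H)$ lies in $[H,H]$, so the commutator bicharacter of $\tau$ on $Z(H)$ has finite order. Hence all irreducible representations of $C^*(Z(H),\tau)$ have the same finite dimension $\nu$, and the canonical trace is an average of their normalized traces. As $qM_d(C')q$ is commutative, $q$ has rank at most one in each of them. Thus $1=\tr q\leq1/\nu$, which proves the claim.

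It follows that $q$ has rank one and $C=C'q$. If $g$ and $h$ correspond, then $u_g(\psi q)u_g^{-1}=(v_h\psi v_h^{-1})q$ for $\psi\in C'$. Since $G_2/G_m$ corresponds to $H_2/H_m$, the cocycle $\tau$ is admissible. This proves (ii).

Choose a lift $\theta$ for $\tau$, and let $\beta$ and $w_h$ be given by Proposition~\ref{magnetic} for $(H,\tau)$ and $q$. For every $g\in G$ there is a unique $\varphi(g)$ in the corresponding coset of $Z(H)$ such that
\[
u_g=e^{2\pi ia_g}w_{\varphi(g)}\quad\text{for some }a_g\in C'.
\]
By uniqueness, $\varphi$ is a homomorphism. It induces the given isomorphism modulo the centers. On the centers, it is the isomorphism between the groups of components of the invertible elements of $C$ and $C'$. So $\varphi$ is an isomorphism.

Put $\gamma(g)=\exp(2\pi i\int a_g)$, using normalized Haar measure on $\widehat{Z(H)}$. Comparing $u_gu_{g'}$ with $u_{gg'}$ and using translation invariance of the integral, we obtain
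\[
\sigma(g,g')\gamma(gg')=\gamma(g)\gamma(g')\,\tau_{\theta,\beta}(\varphi(g),\varphi(g')).
\]
The same holds with $\gamma/|\gamma|$ in place of $\gamma$, so $\sigma\sim\varphi^*\tau_{\theta,\beta}$. Transport $\theta$ and $\beta$ to $G$ by $\varphi$. The extra factor in \eqref{move} is $1$ when one argument is central, so $\theta$ is a lift for $\sigma$. We conclude that $\varphi^*\tau\sim\sigma_{\theta,-\beta}$.\qed

\section{On the isomorphism classes of $\cS(G(m,n),\sigma)$}\label{free}

Let $\gamma_j$ denote the lower central series of the free group of rank $n$. By Hopf's formula,
\[
H^2(G(m,n),\T)=\Hom(\gamma_{m+1}/\gamma_{m+2},\T).
\]
The automorphisms of $G(m,n)$ act on this group through their action on $\Z^n$, and every element of $\GL(n,\Z)$ occurs.

\begin{corollary}\label{free-corollary}
Let $G=G(m,n)$, where $m,n\geq2$ and $(m,n)\neq(2,2)$, and let $\sigma$ be any two-cocycle of $G$. For a finitely generated torsion-free nilpotent group $H$ with a two-cocycle $\tau$, the following are equivalent:
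\begin{enumerate}
\item[(i)] $\cS(G,\sigma)\cong\cS(H,\tau)$ as complex algebras.
\item[(ii)] Some $^*$-isomorphism $C^*(G,\sigma)\to C^*(H,\tau)$ maps $\cS(G,\sigma)$ onto $\cS(H,\tau)$.
\item[(iii)] There is an isomorphism $\varphi\colon G\to H$ with $\varphi^*\tau\sim\sigma$.
\end{enumerate}
If $H/[H,H]$ is torsion-free, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\cS(G,\sigma)$ and $\cS(H,\tau)$ are Morita equivalent.
\end{enumerate}
For $H=G$, all four conditions say that $[\sigma]$ and $[\tau]$ lie in one $\GL(n,\Z)$-orbit.
\end{corollary}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i)$\Rightarrow$(iv) are clear. The group $G$ satisfies (R) by Example~\ref{examples}, and all its two-cocycles are admissible. The extra factor in \eqref{move} is inflated from $\Z^n$. It is a coboundary on $G$, because the map $\gamma_{m+1}/\gamma_{m+2}\to\gamma_2/\gamma_3$ is zero. Hence $\sigma_{\theta,\beta}\sim\sigma$, and Theorem~\ref{main} gives the remaining implications.
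\end{proof}

\begin{example}
By \cite[Section~2]{Om15}, the class of a two-cocycle $\sigma$ of $G(n)$ is determined by the scalars $\lambda_{i,jk}=[U_i,[U_j,U_k]]$, where the $U_i$ are the unitaries belonging to the generators. These scalars define a bicharacter $\lambda_\sigma$ on $\Z^n\times\bigwedge^2\Z^n$. For $n\geq3$, the algebras $\cS(G(n),\sigma)$ and $\cS(G(n),\tau)$ are isomorphic, or equivalently Morita equivalent, exactly when there is $Q\in\GL(n,\Z)$ with
\[
\lambda_\tau(x,y\wedge w)=\lambda_\sigma(Qx,Qy\wedge Qw)\qquad(x,y,w\in\Z^n).
\]
For $n=2$, the same criterion for $^*$-isomorphism follows from Packer's theorem \cite{Packer}.
\end{example}

\begin{remark}
For $m=1$, Morita equivalence does not imply isomorphism, because of the fractional linear transformations of Rieffel and Schwarz \cite{RS}. Corollary~\ref{free-corollary} shows that these have no counterpart for the groups it covers. Condition (R) fails for groups with cyclic center, such as the Heisenberg and unitriangular groups, and Theorem~\ref{main} does not classify their algebras.
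\end{remark}

\begin{thebibliography}{99}

\bibitem{CEGJ} J.~Cuntz, G.~A. Elliott, F.~M. Goodman, and P.~E.~T. Jorgensen. On the classification of noncommutative tori, II. \emph{C. R. Math. Rep. Acad. Sci. Canada}, 7:189--194, 1985.

\bibitem{DV} M.~Donvil and S.~Vaes. W$^*$-superrigidity for cocycle twisted group von Neumann algebras. \emph{Invent. Math.}, 240, 2025.

\bibitem{DK} C.~Dru\c{t}u and M.~Kapovich. \emph{Geometric group theory}. American Mathematical Society, 2018.

\bibitem{EG} C.~Eckhardt and E.~Gillaspy. Irreducible representations of nilpotent groups generate classifiable $C^*$-algebras. \emph{M\"unster J. Math.}, 9:253--261, 2016.

\bibitem{EM} C.~Eckhardt and P.~McKenney. Finitely generated nilpotent group $C^*$-algebras have finite nuclear dimension. \emph{J. Reine Angew. Math.}, 738:281--298, 2018.

\bibitem{ER} C.~Eckhardt and S.~Raum. $C^*$-superrigidity of 2-step nilpotent groups. \emph{Adv. Math.}, 338:175--195, 2018.

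\bibitem{EL} G.~A. Elliott and H.~Li. Morita equivalence of smooth noncommutative tori. \emph{Acta Math.}, 199:1--27, 2007.

\bibitem{EtG} P.~Etingof and S.~Gelaki. Invariant Hopf $2$-cocycles for affine algebraic groups. arXiv:1707.08672.

\bibitem{Hall} P.~Hall. \emph{The Edmonton notes on nilpotent groups}. Queen Mary College, 1969.

\bibitem{IPV} A.~Ioana, S.~Popa, and S.~Vaes. A class of superrigid group von Neumann algebras. \emph{Ann. of Math.}, 178:231--286, 2013.

\bibitem{Jennings} S.~A. Jennings. The group ring of a class of infinite nilpotent groups. \emph{Canadian J. Math.}, 7:169--187, 1955.

\bibitem{KS} A.~Katok and R.~J. Spatzier. First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity. \emph{Publ. Math. IH\'ES}, 79:131--156, 1994.

\bibitem{Liu} H.~Liu. Two minimal unique ergodic diffeomorphisms on a manifolds and their smooth crossed product algebras. arXiv:1605.00226.

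\bibitem{Om15} T.~Omland. $C^*$-algebras generated by projective representations of free nilpotent groups. \emph{J. Operator Theory}, 73(1):3--25, 2015.

\bibitem{Om20} T.~Omland. Free nilpotent groups are $C^*$-superrigid. \emph{Proc. Amer. Math. Soc.}, 148(1):283--287, 2020.

\bibitem{Packer} J.~A. Packer. $C^*$-algebras generated by projective representations of the discrete Heisenberg group. \emph{J. Operator Theory}, 18:41--66, 1987.

\bibitem{Phillips} N.~C. Phillips. Examples of different minimal diffeomorphisms giving the same $C^*$-algebras. \emph{Israel J. Math.}, 160:189--217, 2007.

\bibitem{Quillen} D.~Quillen. On the associated graded ring of a group ring. \emph{J. Algebra}, 10:411--418, 1968.

\bibitem{Reutenauer} C.~Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

\bibitem{RS} M.~A. Rieffel and A.~Schwarz. Morita equivalence of multidimensional noncommutative tori. \emph{Internat. J. Math.}, 10:289--299, 1999.

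\end{thebibliography}

\end{document}
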